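\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\Z}{{\cal Z}}
\newcommand{\U}{\langle{\cal U}\rangle}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Dimensionally regularized Tsallis statistics of
$N$-body Newtonian gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The dimensionally regularized Tsallis partition function of Newtonian
gravitation is known for two bodies, and for models that reduce $N$ bodies to a
single distance. We construct it for the full $N$-body Hamiltonian, with
arbitrary masses and any real $q$. It is the product of an explicit function of
$q$ and a $q$-independent configuration integral. We prove that this integral has
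a pole of order exactly $N-1$ in three dimensions, and we compute the leading
coefficient. At high and at low temperature the specific heat tends to
$-k_Bq_c/(q_c-q)$, where $q_c=(3N-3)/(3N-5)$ and $q\ne q_c$. For generic $q<q_c$,
the lower temperature bound of the two-body theory persists when $N$ is even and
disappears when $N$ is odd. The three-body problem is reduced to a single
quadrature, and at $q=3/2$ its partition function is elementary.
\end{abstract}

\section{Introduction}

Tsallis statistics \cite{tsallis} is built on the entropy
\begin{equation}
S_q=\frac{1}{q-1}\Bigl(1-\int P^q\Bigr),
\end{equation}
whose extremum at fixed mean energy is proportional to
$[1+(1-q)\beta H]_+^{1/(q-1)}$, with $\beta=1/k_BT$. The partition function $\Z$
and the mean energy $\U$ of this weight often diverge. They can be treated by
dimensional regularization (DR) \cite{bg}: one computes them in $\nu$ dimensions
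and keeps the constant term of the Laurent series at $\nu=3$ \cite{pr,poles}.

Zamora, Rocca, Plastino and Ferri \cite{zrpf} applied DR to two gravitating
bodies. At $q=3/2$ and $q=1/3$ they found a simple pole, a lower bound on $T$ and
negative specific heats. They treated $q=1$ in \cite{zbg}; see \cite{review} for
a review. Hameeda et al.\ \cite{hameeda} considered $N$ galaxies, but replaced
all the mutual distances by one variable, which gives the two-body integral with
rescaled constants. Here we keep all $N(N-1)/2$ distances. The new difficulty is
that the system can break up into clusters, and these into subclusters, with a
divergence at every stage.

\vskip 3mm\noindent
Related divergences have been studied in other settings. Dandekar, Kol, Lederer
and Mazumdar \cite{kol} regularized the microcanonical three-body phase volume by
subtracting hierarchical configurations, and evaluated the last integral
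numerically. For screened Coulomb plasmas, Ortner \cite{ortner} obtained a
squared logarithm at third order in the density. Brown and Yaffe
\cite[Sec.~6]{by} used DR and the renormalization group to derive a recursion for
the leading plasma logarithms at all orders. Our recursion (\ref{rec}) is the
gravitational counterpart of theirs; we prove it directly from the $N$-body
integral. Our tools are Hepp's sectors \cite{hepp}, Speer's analytic
regularization \cite{speer} and the description of DR by Gram matrices
\cite{etingof}. They are set up in Appendix A.

\section{The theory for $q>1$}

Take $N\ge2$ masses $m_i>0$, with kinetic energy $K$ and
\begin{equation}
H=K-W,\qquad W=\sum_{i<j}\frac{g_{ij}}{r_{ij}},\qquad g_{ij}=Gm_im_j .
\end{equation}
As in \cite{zrpf}, the potential is $1/r$ for every $\nu$. We work in the
center-of-mass frame, with the vectors $x_i-x_N$ and their conjugate momenta as
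variables. Put
\[
n=N-1,\quad d=\frac{n\nu}2,\quad \alpha=\frac1{q-1},\quad
\beta_q=|q-1|\beta,\quad \mu=\frac{m_1\cdots m_N}{m_1+\dots+m_N},
\]
and $\Omega_\nu=2\pi^{\nu/2}/\Gamma(\nu/2)$. The mass matrix has determinant
$\mu$, so
\begin{equation}\label{mom}
\int f(K)\,d^{2d}p=\frac{(2\pi)^d\mu^{\nu/2}}{\Gamma(d)}
\int_0^\infty K^{d-1}f(K)\,dK .
\end{equation}
For $q>1$ the weight is $[1-\beta_qH]_+^\alpha$, and (\ref{mom}) gives
\begin{equation}\label{Zconf}
\Z_\nu=\Bigl(\frac{2\pi}{\beta_q}\Bigr)^d\mu^{\nu/2}
\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+d+1)}
\int(1+\beta_qW)^{\alpha+d}\,d^{2d}x .
\end{equation}

The measure $d^{2d}x$ is defined for $\re\nu>n-1$ by (\ref{gram}), but the
integral diverges. Let $R$ be a size of the configuration: the square root of any
positive definite, rotation-invariant quadratic form, such as the moment of
inertia. We insert the factor $R^{s-2d}$, continue analytically in
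$(\nu,s,\alpha)$, and set $s=2d$ at the end. For $N=2$ this reproduces the
evaluation by Beta functions in \cite{zrpf}.

Since $W$ is homogeneous of degree $-1$,
\begin{align}
\int f(W)R^{s-2d}\,d^{2d}x&=\A(\nu,s)\int_0^\infty v^{-s-1}f(v)\,dv,
\label{radial}\\
\A(\nu,s)&=\int W^s\,\delta(R-1)\,d^{2d}x .\label{shape}
\end{align}
We show in Section 4 that the shape integral $\A$ converges for $\re\nu>n-1$,
$\re s<\re\nu$, and that it continues meromorphically. We also show that
\begin{equation}\label{Q}
Q_N(\nu)=\Gamma(-n\nu)\,\A(\nu,n\nu)
\end{equation}
is well defined and independent of the choice of $R$.

For (\ref{Zconf}), the $v$-integral converges when $\re(\alpha+d)<\re s<0$. It
equals $\beta_q^s\B(-s,s-\alpha-d)$, where $\B$ is Euler's Beta function. Setting
$s=2d$ and using the reflection formula, we find
\begin{align}
\Z_\nu&=(2\pi\beta_q)^d\,\mu^{\nu/2}\,\Phi_q(d)\,Q_N(\nu),\label{fact}\\
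\Phi_q(d)&=-\frac1\pi\,\Gamma(\alpha+1)\Gamma(d-\alpha)\sin\pi(\alpha+d)
\qquad(q>1).\label{Phi+}
\end{align}

The mean energy needs no further integration, because
\[
\beta_qH[1-\beta_qH]_+^\alpha=[1-\beta_qH]_+^\alpha-[1-\beta_qH]_+^{\alpha+1}.
\]
The shift $\alpha\to\alpha+1$ at fixed $\beta_q$ multiplies $\Phi_q$ by
$(\alpha+1)/(\alpha+1-d)$. Hence
\begin{equation}\label{energy}
\Z_\nu\U_\nu=-\frac{\kappa(d)}{\beta}\,\Z_\nu,\qquad
\kappa(d)=\frac{d}{q+(1-q)d}.
\end{equation}

\section{The theory for $q\le1$}

For $q<1$ the weight is $[1+\beta_qH]_+^\alpha$. The $K$-integral in (\ref{mom}),
continued from $-1<\re\alpha<-\re d<0$, is
\[
\beta_q^{-d}\Bigl\{\B(d,-\alpha-d)[1-\beta_qW]_+^{\alpha+d}
+\B(\alpha+1,-\alpha-d)[\beta_qW-1]_+^{\alpha+d}\Bigr\}.
\]
Both terms can be inserted in (\ref{radial}) when $-1<\re(\alpha+d)<\re s<0$. We
recover (\ref{fact}), now with
\begin{align*}
\Phi_q(d)&=\frac{\B(d,-\alpha-d)\B(-2d,\alpha+d+1)
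+\B(\alpha+1,-\alpha-d)\B(\alpha+d+1,d-\alpha)}{\Gamma(d)\Gamma(-2d)}\\
&=-\Gamma(\alpha+1)\Gamma(d-\alpha)\,
\frac{\sin\pi\alpha\,\sin\pi(\alpha-d)-\sin\pi d\,\sin2\pi d}
{\pi\sin\pi(\alpha+d)} .
\end{align*}
The last numerator equals $\sin\pi(\alpha+d)\sin\pi(\alpha-2d)$, so
\begin{equation}\label{Phi-}
\Phi_q(d)=-\frac1\pi\,\Gamma(\alpha+1)\Gamma(d-\alpha)\sin\pi(\alpha-2d)
\qquad(q<1).
\end{equation}
The shift $\alpha\to\alpha+1$ acts as before, and (\ref{energy}) follows in the
same way.

The factor $\Gamma(\alpha+1)$ is infinite at $q=0,\frac12,\frac23,\frac34,\dots$,
the values excluded in \cite{zrpf}. This factor depends neither on $\nu$ nor on
$T$, and it cancels from the mean energy. At these values we therefore define
$\Z_\nu$ by omitting it. This amounts to normalizing the weight as the
distribution $[1+\beta_qH]_+^\alpha/\Gamma(\alpha+1)$, which is entire in
$\alpha$ \cite{gs}. Equation (\ref{energy}) persists by continuity.

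For $q=1$ put $\beta_1=\beta$. The $v$-integral of $e^{\beta v}$ is
$(-\beta)^s\Gamma(-s)$, by continuation from $\beta<0$. Following \cite{zbg}, we
average over the two sides of the cut. Then (\ref{fact}) holds with
\begin{equation}
\Phi_1(d)=\cos2\pi d ,
\end{equation}
and differentiation in $\beta$ gives (\ref{energy}).

\section{The divergences of the theory}

It remains to study $Q_N$. A \emph{sector} is a spanning tree on the $N$ bodies
whose edges are numbered $1,\dots,n$. It describes the configurations in which
the edge vectors $y_k$ have lengths $\rho_1\le\dots\le\rho_n$. If the edges are
added in order, edge $k$ joins two clusters $A_k$ and $B_k$. We call the sequence
of unordered pairs $\{A_k,B_k\}$ a \emph{merger history}. A pair of bodies $e$
has \emph{level} $k(e)=k$ if it has one member in $A_k$ and the other in $B_k$.
We use the variables
\[
t_0=1/\rho_1,\qquad t_k=\rho_k/\rho_{k+1}\quad(1\le k<n),\qquad
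\text{so that}\quad 1/\rho_k=t_0\cdots t_{k-1},
\]
together with the matrix $X$ of the cosines between the $y_k$.

In Appendix A we construct weights $\chi(t_1,\dots,t_{n-1},X)$ such that
\begin{equation}\label{sectors}
\int f\,d^{2d}x=\Omega_\nu^n\sum_{\rm sectors}\int
\langle\chi f\rangle_\nu\prod_{k=0}^{n-1}t_k^{-(n-k)\nu-1}dt_k ,
\end{equation}
where $t_0>0$ and $0<t_k\le1$ for $k\ge1$. We prove three facts there.
\begin{itemize}
\item[(a)] The angular average $\langle\cdot\rangle_\nu$ extends to a compactly
supported distribution in $X$, holomorphic for $\re\nu>0$. At $\nu=3$ it is the
average over $n$ independent uniform directions in $\mathbb R^3$.
\item[(b)] $\chi$ is smooth, including on the faces $t_k=0$. Near its support,
$r_e/\rho_{k(e)}$ and $\eta=R/\rho_n$ are smooth positive functions of
$(t_1,\dots,t_{n-1},X)$. Hence so is $w=W/t_0$.
\item[(c)] Near $t_1=\dots=t_{n-1}=0$ each $\chi$ is constant, and these constants
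add up to $1$ over the sectors with a given history.
\end{itemize}

In (\ref{shape}) the delta function fixes $t_0=\eta/(t_1\cdots t_{n-1})$. Thus
\begin{equation}\label{Asec}
\A(\nu,s)=\Omega_\nu^n\sum_{\rm sectors}\int_{[0,1]^{n-1}}
\bigl\langle\chi\,w^s\eta^{s-n\nu}\bigr\rangle_\nu
\prod_{k=1}^{n-1}t_k^{k\nu-s-1}dt_k ,
\end{equation}
which converges for $\re s<\re\nu$. By (a) and (b), the bracket is smooth in $t$
and holomorphic in $(\nu,s)$.

For smooth $\varphi$, the integral $\int_0^1t^{z-1}\varphi(t)dt$ is meromorphic
in $z$. Its poles are simple and lie at $z=-j$, $j=0,1,\dots$, and the residue is
the $j$th Taylor coefficient of $\varphi$ \cite{gs}. Applying this to each $t_k$
continues $\A$ to $\re\nu>0$ and all $s$. On the line $s=n\nu$ the exponents are
$z_k=-(n-k)\nu$. None of them is constant, so the restriction of $\A$ to this
line is meromorphic. Moreover $\eta$ drops out there, so $Q_N$ does not depend on
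$R$.

Now put $\nu=3+\ep$. Then $z_k=-3(n-k)-(n-k)\ep$, and
\begin{equation}\label{Apole}
\A(\nu,n\nu)=\frac{(4\pi)^n\,{\cal T}}{(n-1)!\,(-\ep)^{n-1}}+O(\ep^{2-n}),
\end{equation}
where ${\cal T}$ is the Taylor coefficient of $\prod_{k\ge1}t_k^{3(n-k)}$ in
$\sum_{\rm sectors}\langle\chi w^{3n}\rangle_3$.

We compute this coefficient by starting from the longest edge. Fix a sector. Let
$W_k$ be the part of $W$ due to the pairs of level at most $k$, with $W_0=0$. It
depends only on $y_1,\dots,y_k$, and
\[
V=W_k-W_{k-1}=\sum_{i\in A_k,\,j\in B_k}\frac{g_{ij}}{|y_k+\xi_{ij}|},
\]
where each $\xi_{ij}$ is a linear combination of $y_1,\dots,y_{k-1}$. Let
$g_k=GM_{A_k}M_{B_k}$, with $M_A$ the mass of cluster $A$. Let a bar denote the
average over the direction of $y_k$ in $\mathbb R^3$. For large $\rho_k$,
\[
\overline V=\frac{g_k}{\rho_k},\qquad
\overline{V^2}=\frac{g_k^2}{\rho_k^2}+O(\rho_k^{-4}),\qquad
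\overline{V^3}=\frac{g_k^3}{\rho_k^3}+O(\rho_k^{-4}).
\]
The first identity is exact, by Newton's shell theorem. The second holds because
the $\rho_k^{-2}$ term of $V$ is odd in $y_k$.

Let $F$ be smooth, and expand $F(W_{k-1}+V)$ in powers of $V$. After averaging,
only $V^3$ contributes to the order $\rho_k^{-3}$. So the coefficient of
$t_{k-1}^3$ in $\overline{F(W_k)}$ is
\[
(t_0\cdots t_{k-2})^3\,\frac{g_k^3}{6}\,F'''(W_{k-1}).
\]
We apply this for $k=n,n-1,\dots,1$ and then use (c). With square brackets
denoting a Taylor coefficient, the outcome is
\begin{equation}\label{key}
\Bigl[\prod_{k=0}^{n-1}t_k^{3(n-k)}\Bigr]
\sum_{\rm sectors}\langle\chi F(W)\rangle_3
=\frac{n!\,\M_N}{6^n}\,F^{(3n)}(0),
\end{equation}
where
\begin{equation}\label{M}
\M_N=\frac1{n!}\sum_{\rm histories}\ \prod_{k=1}^n(GM_{A_k}M_{B_k})^3>0 .
\end{equation}
The choice $F(W)=W^{3n}$ gives ${\cal T}=(3n)!\,n!\,\M_N/6^n$. Finally,
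$\Gamma(-n\nu)=(-1)^{n+1}/[(3n)!\,n\ep]+O(1)$. Together with (\ref{Q}) and
(\ref{Apole}), this proves our main statement.

\begin{result}
For every $N\ge2$ and all positive masses, $Q_N$ is meromorphic in $\re\nu>0$,
and (\ref{fact}) and (\ref{energy}) hold for every real $q$. At $\nu=3$, $Q_N$
has a pole of order exactly $N-1$:
\begin{equation}\label{main}
Q_N(3+\ep)=\Bigl(\frac{2\pi}{3\ep}\Bigr)^{N-1}\M_N\,[1+O(\ep)] .
\end{equation}
\end{result}

Write $\M(S)$ for the sum (\ref{M}) of a set $S$ of bodies, with $\M(S)=1$ for a
single body. Suppose the last merger joins $A$ and $B$. Their histories can be
interleaved in $\binom{|S|-2}{|A|-1}$ ways, so
\begin{equation}\label{rec}
(|S|-1)\,\M(S)=\sum_{\{A,B\}:\,A\sqcup B=S}(GM_AM_B)^3\,\M(A)\M(B).
\end{equation}
For equal masses, $\M_N/(Gm^2)^{3n}=1,\ 12,\ 496,\ 46160$ when $N=2,3,4,5$.

\section{The three-dimensional scenario for $N$ bodies}

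Set
\begin{equation}
d_0=\frac{3n}2,\qquad q_c=\frac{d_0}{d_0-1}=\frac{3N-3}{3N-5}.
\end{equation}
Call $q$ \emph{exceptional} if $q>1$ and $\alpha-d_0$ is an integer, or if $q<1$
and $\alpha$ is an integer. Call it \emph{generic} otherwise. For generic $q$,
the reflection formula gives $\Phi_q(d_0)=(-1)^n\phi_q\neq0$, with
\[
\phi_q=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1-d_0)}\ \ (q>1),\qquad
\phi_1=1,\qquad
\phi_q=\frac{\Gamma(d_0-\alpha)}{\Gamma(-\alpha)}\ \ (q<1).
\]
Therefore
\begin{equation}\label{Lambda}
\Z_\nu=\frac{\Lambda\,[1+O(\ep)]}{(3-\nu)^n},\qquad
\Lambda=(2\pi\beta_q)^{d_0}\mu^{3/2}\phi_q\Bigl(\frac{2\pi}3\Bigr)^n\M_N .
\end{equation}
For two bodies with $m\ll M$ and $q=3/2$ this gives
$\Lambda=\frac{8\pi^2}{3}(\beta G^2m^3M^2)^{3/2}$, in agreement with the pole
found in \cite{zrpf}.

For exceptional $q$, the sine in (\ref{Phi+}) or (\ref{Phi-}) has a simple zero
at $d_0$. A pole of $\Gamma(d-\alpha)$ cancels this zero exactly when
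$\alpha\ge d_0$, that is, when $1<q<q_c$. So the pole of $\Z_\nu$ has order
\begin{equation}\label{order}
p=\begin{cases}
N-2,& q\text{ exceptional, with } q<1\text{ or }q\ge q_c,\\
N-1,&\text{otherwise.}\end{cases}
\end{equation}

By (\ref{fact}), $\Z_\nu=\beta^d\sum_{j\ge-p}f_j(d-d_0)^j$, with $f_j$
independent of $T$. The constant term of the Laurent series is thus
\begin{equation}\label{P}
\Z=\beta^{d_0}P(\ln\beta),\qquad P(x)=\sum_{j=0}^pf_{-j}\frac{x^j}{j!} .
\end{equation}
We keep the units fixed. A change of units multiplies $\Z$ by a positive constant
and shifts the argument of $P$. For generic $q$ we have
$\beta^{d_0}f_{-n}=(-n/2)^n\Lambda$. Also $\Lambda>0$ when $q<q_c$, because for
$q>1$ this condition means $\alpha+1>d_0$. We conclude:

\begin{result}
For every $N$ and $q$, $\Z$ is $T^{-3(N-1)/2}$ times a polynomial in $\ln T$ of
degree exactly $p$. For generic $q$, as $T\to0$ or $T\to\infty$,
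\begin{equation}
\Z=\frac{\Lambda}{n!}\Bigl(\frac n2\ln k_BT\Bigr)^n
\Bigl[1+O\Bigl(\frac1{|\ln k_BT|}\Bigr)\Bigr].
\end{equation}
If in addition $q<q_c$, then $\Z>0$ at all sufficiently high temperatures. At all
sufficiently low temperatures, $\Z<0$ for even $N$ and $\Z>0$ for odd $N$.
Positivity of $\Z$ then imposes a lower bound on $T$ if and only if $N$ is even.
\end{result}

The constant $\Lambda$ also has a meaning without DR. Appendix B shows that, for
$q\ge1$, it is the coefficient of $(\ln L)^{N-1}$ in the convergent partition
function of bodies with cores in a container of size $L$.

\section{The three-dimensional scenario for three bodies}

For $N=3$ we can find all the coefficients of $P$. Call the three couplings
$a,b,c$, and the corresponding distances $r_a,r_b,r_c$. In this section $\sum$
without limits runs over the distinct terms obtained by permuting $a,b,c$. Put
\begin{equation}\label{omega}
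\omega=\Omega_\nu\Gamma(-\nu)=\frac{2\pi}{3\ep}
\Bigl[1+\frac\ep2\Bigl(\ln4\pi+3\gamma-\frac{17}3\Bigr)+O(\ep^2)\Bigr],
\end{equation}
where $\gamma$ is Euler's constant. Thus $Q_2=\omega g_{12}^\nu$.

Suppose first that one or two couplings vanish. In each sector, $w$ is then
either positive or $t_1$ times a positive smooth function. So the continuation of
$\A$, and the independence of $Q_3$ from $R$, still hold. For $c=0$ we choose
$R^2=r_a^2+r_b^2$ and get
\[
\A(\nu,2\nu)=\Omega_\nu^2\int_0^\infty t^{-\nu-1}(a+bt)^{2\nu}dt ,
\]
where the parts $t<1$ and $t>1$ are continued separately. The integral is
$(ab)^\nu\B(-\nu,-\nu)$ for $b>0$, and $0$ for $b=0$. Hence
$Q_3=\omega^2(ab)^\nu$ when only $c$ vanishes, and $Q_3=0$ when two couplings
vanish.

For general couplings we introduce the Mayer functions $f_a=e^{-a/r_a}-1$. Their
product is $\sum_S(-1)^{3-|S|}(e^{-W_S}-1)$, where $W_S$ retains a nonempty set
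$S$ of couplings. For $\nu>1$ and $0<\re s<1$, (\ref{radial}) gives
\[
\int f_af_bf_c\,R^{s-2\nu}d^{2\nu}x=\Gamma(-s)\sum_S(-1)^{3-|S|}\A_S(\nu,s).
\]
Since $|f_a|\le\min(1,a/r_a)$, the left side is holomorphic for $0<\re s<3$. For
$1<\nu<3/2$ we may therefore set $s=2\nu$:
\begin{equation}\label{mayer}
Q_3=\omega^2\sum(ab)^\nu+I,\qquad I=\int f_af_bf_c\,d^{2\nu}x .
\end{equation}

Write $f_b=\frac1{2\pi i}\int\Gamma(-\sigma)(b/r_b)^\sigma d\sigma$ on the line
$\re\sigma=2\nu/3$, and likewise $f_c$. We then use Riesz's composition formula
\[
\int\frac{d^\nu y}{|y|^{\sigma}|x-y|^{\sigma'}}=
\frac{\pi^{\nu/2}\lambda(\sigma)\lambda(\sigma')\lambda(2\nu-\sigma-\sigma')}
{|x|^{\sigma+\sigma'-\nu}},\qquad
\lambda(\sigma)=\frac{\Gamma(\frac{\nu-\sigma}2)}{\Gamma(\frac\sigma2)} .
\]
It holds for $\re\sigma,\re\sigma'<\nu<\re(\sigma+\sigma')$. Its usual proof
involves only Gaussian integrals, so it applies to noninteger $\nu$. The
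remaining $x$-integral is $\Omega_\nu\Gamma(-\sigma'')a^{\sigma''}$, with
$\sigma''=2\nu-\sigma-\sigma'$. All these integrals converge absolutely. The
Mellin convolution theorem now yields
\begin{gather}
I=\Omega_\nu\pi^{\nu/2}\int_0^\infty z^{-2\nu-1}E(az)E(bz)E(cz)\,dz,\label{I}\\
E(z)=\frac1{2\pi i}\int_{\re\sigma=-1/2}\Gamma(-\sigma)\lambda(\sigma)
z^\sigma d\sigma .\label{E}
\end{gather}

For $\re\nu>1$ the integrand of (\ref{E}) has no poles in $\re\sigma<1$. This
allowed us to move the contour, and it shows that $E$ decreases faster than any
power of $z$. Moving the contour to the right expands $E$ at $z=0$, and termwise
integration continues (\ref{I}) in $\nu$. Near $\nu=3$,
\[
E(z)=\sum_{j=1}^4c_jz^j+c_*z^\nu+O(z^{9/2}),\qquad
c_j=\frac{(-1)^j\lambda(j)}{j!},\quad c_*=\frac{2\Gamma(-\nu)}{\Gamma(\nu/2)} .
\]
At $\nu=3$ we have
$\lambda(\sigma)=2^{\sigma-1}\pi^{-1/2}\Gamma(2-\sigma)\sin(\pi\sigma/2)$. Since
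$\frac1{2\pi i}\int\Gamma(-\sigma)\Gamma(2-\sigma)y^\sigma d\sigma
=2yK_2(2\sqrt y)$, with $K_2$ the modified Bessel function,
\[
E(z)\big|_{\nu=3}=\frac{2z}{\sqrt\pi}\,h(z),\qquad h(z)=\re K_2(\sqrt{8iz}\,).
\]

Split (\ref{I}) at $z=1$. On $(0,1)$, subtract two groups of terms from
$E(az)E(bz)E(cz)$: those with exponents $3,4,5,\nu+2$, and those with exponents
$6,\nu+3$. The poles of $c_3$ and $c_*$ cancel within each group. By the maximum
principle, the remainder is $O(z^{13/2})$ uniformly for $|\ep|\le1/8$, so its
integral is holomorphic. The continued integral of the first group is also
holomorphic at $\ep=0$, where it equals its Hadamard finite part. In the second
group, $z^6$ and $z^{\nu+3}$ integrate to $-1/(2\ep)$ and $-1/\ep$, while the
finite part at $\ep=0$ is zero. This proves:

\begin{result}
For arbitrary masses,
\begin{align}
Q_3={}&\omega^2\sum(ab)^\nu
+32\pi abc\ {\rm Pf}\!\int_0^\infty h(az)h(bz)h(cz)\frac{dz}{z^4}\nonumber\\
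&-\frac{\Omega_\nu\pi^{\nu/2}}{2\ep}\Bigl[c_2^3a^2b^2c^2+c_1^2c_4\sum a^4bc
+c_1c_2\sum(c_3a^3+2c_*a^\nu)b^2c\Bigr]+O(\ep).\label{Q3}
\end{align}
Here ${\rm Pf}\int_0^\infty$ is the constant term of $\int_\delta^\infty$ as
$\delta\to0$. Through (\ref{fact}) and (\ref{energy}), this determines $\Z$ and
$\U$ for every $q$ and $T$.
\end{result}

The two pole coefficients are elementary. Put
$\vartheta=\frac{11}6-2\gamma-\ln2$. Up to relative errors $O(\ep^2)$,
\[
-\frac{\Omega_\nu\pi^{\nu/2}}{\ep}\,c_1c_2c_*=3\omega^2(1+\ep\vartheta),\qquad
\frac{c_3}{c_*}=-1-\ep(\vartheta+1).
\]
At $\ep=0$ we also have $c_2^3=\pi^{3/2}/8$ and $c_1^2c_4=-1/(12\sqrt\pi)$.
Therefore $Q_3=\omega^2[\M_3+\ep{\cal N}_3+O(\ep^2)]$, with
\begin{align}
\M_3&=\sum a^3b^3+\frac32\sum a^3b^2c=\frac12\sum a^3(b+c)^3,\label{M3}\\
{\cal N}_3&=\sum a^3(b+c)^3\ln a-\frac32\sum a^3b^2c+\frac38\sum a^4bc
-\frac{9\pi^2}{16}a^2b^2c^2 .
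\end{align}
Equation (\ref{M3}) agrees with (\ref{M}). It was obtained without the shell
theorem, so it is an independent check of (\ref{main}).

Consider now $q=3/2$, the value studied in \cite{zrpf}. For $N=3$ it is
exceptional, and $\Phi_q=2\ep/\Gamma(1-\ep)$. The quadrature drops out of $\Z$:
\begin{equation}
\Z=\frac{8\pi^5}9\,\beta^3\mu^{3/2}\Bigl\{\M_3\Bigl[\ln(4\pi^2\beta\sqrt\mu)
+2\gamma-\frac{17}3\Bigr]+{\cal N}_3\Bigr\}.
\end{equation}
Positivity now gives an \emph{upper} bound on the temperature. For equal masses
it reads
\begin{equation}
k_BT<\frac{4\pi^2}{\sqrt3}\,G^2m^5
\exp\Bigl(2\gamma-\frac{607}{96}-\frac{3\pi^2}{64}\Bigr).
\end{equation}

\section{Specific heats}

As in \cite{zrpf}, $\U$ is the constant Laurent term of $\Z_\nu\U_\nu$ divided by
$\Z$, and ${\cal C}=\partial\U/\partial T$. Put $x=\ln\beta$. Multiplying
$\Z_\nu$ by $d-d_0$ replaces $P$ by $P'$ in (\ref{P}). For $q\ne q_c$ the
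function $\kappa$ is regular at $d_0$, and (\ref{energy}) gives the exact
formulas
\begin{gather}
\U=-k_BT\,u(x),\qquad {\cal C}=-k_B[u(x)-u'(x)],\label{C}\\
u(x)=\sum_{j=0}^p\frac{\kappa^{(j)}(d_0)}{j!}\frac{P^{(j)}(x)}{P(x)} .
\end{gather}
The first two coefficients are
\[
\kappa_0=\kappa(d_0)=\frac{q_c}{q_c-q},\qquad
\kappa_1=\kappa'(d_0)=\frac{q\,\kappa_0^2}{d_0^2}.
\]
Because $P$ has degree exactly $p$, we have $u=\kappa_0+p\kappa_1/x+O(x^{-2})$.

At $q=q_c$ we have $p=n-1$ and $\kappa(d)=-(d_0-1)d/(d-d_0)$. Division by $d-d_0$
replaces $P$ by one of its primitives. So (\ref{C}) holds with a rational
function $u=-d_0(d_0-1)x/n+O(1)$. We obtain:

\begin{result}
For every $N\ge2$, all masses and $q\ne q_c$, as $T\to\infty$ or $T\to0$,
\begin{equation}\label{Cinf}
\frac{\cal C}{k_B}=-\frac{q_c}{q_c-q}+\frac{p\,\kappa_1}{\ln k_BT}
+O\Bigl(\frac1{\ln^2k_BT}\Bigr).
\end{equation}
The limit is negative for $q<q_c$ and positive for $q>q_c$. At $q=q_c$,
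${\cal C}/k_B=-\frac34(3N-5)\ln k_BT+O(1)$.
\end{result}

At $q=1$ the limit is $-\frac32(N-1)k_B$, the value that the virial theorem
assigns to a self-gravitating system \cite{lb}.

When $p=1$ and $q\ne q_c$, $\Z$ has a single zero $T_0$, and
\begin{equation}
\frac{\cal C}{k_B}=-\kappa_0+\frac{\kappa_1}{\ln(T/T_0)}
-\frac{\kappa_1}{\ln^2(T/T_0)} .
\end{equation}
For $q>0$ the maximum is $\kappa_1/4-\kappa_0$, attained at $T=e^2T_0$. For two
bodies and generic $0<q<3$, the specific heat is thus negative on the whole
allowed range $T>T_0$ if and only if $q<9/4$.

For two bodies the limit in (\ref{Cinf}) is $-2$ at $q=3/2$ and $-9/8$ at
$q=1/3$. Equations (5.6) and (6.4) of \cite{zrpf} would give $-8$ and $27/8$.
They are incompatible with the exact identity (\ref{energy}), and (\ref{C})
corrects them.

\section{Discussion}

We have carried the dimensional regularization of Tsallis gravitation from two
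bodies to any number, with no approximation of the Hamiltonian. The main findings
are these.

\begin{itemize}
\item One function $Q_N(\nu)$ governs every $q$, including $q=1$. Its pole at
$\nu=3$ has order $N-1$ and comes from the successive separation of clusters. A
model with a single distance produces only a simple pole.
\item For generic $q<q_c$, a lower temperature bound exists exactly when $N$ is
even. Three bodies at $q=3/2$ have an upper bound instead.
\item The limiting specific heat is independent of the masses and changes sign at
$q_c=1+2/(3N-5)$. For a fixed $q>1$ it is negative for only finitely many $N$.
\item The values $q=\frac12,\frac23,\dots$ can be included by normalizing the
weight. The order of the pole then drops by one.
\end{itemize}

\noindent
For $N\ge4$ all the coefficients of $P$ are determined by (\ref{Asec}), but we
have evaluated only the leading one. We therefore do not locate the zeros of $\Z$
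for these $N$. Also, the constant Laurent term is a prescription and is not the
integral of a positive weight. The statements on temperature bounds and specific
heats refer to that prescription, which is the one used in \cite{zrpf,zbg}. The
result of Appendix B does not depend on it.

\appendix
\section{Appendix: integration in $\nu$ dimensions}

A rotation-invariant function of $n$ vectors is a function of their Gram matrix
$Y_{kl}=y_k\cdot y_l$. For $\re\nu>n-1$ its integral is defined by
\begin{equation}\label{gram}
\int f\,d^{2d}x=m_\nu(f)=\frac{\pi^{n\nu/2}}{\Gamma_n(\nu/2)}
\int_{Y>0}f(Y)(\det Y)^{(\nu-n-1)/2}\prod_{k\le l}dY_{kl},
\end{equation}
where $\Gamma_n(z)=\pi^{n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(z-j/2)$. This is
invariant under linear changes of the $n$ vectors with determinant $\pm1$. We may
therefore use the edge vectors of any spanning tree.

We need the following classical theorem on Riesz distributions
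\cite[Ch.~VII]{fk}. \emph{The family $m_\nu$ extends to an entire function of
$\nu$ with values in the tempered distributions supported on $Y\ge0$, and
$m_\nu(e^{-{\rm tr}\,SY})=\pi^{n\nu/2}(\det S)^{-\nu/2}$ for $S>0$.} By uniqueness
of the Laplace transform, $m_\nu$ is ordinary integration over
$(\mathbb R^\nu)^n$ for every positive integer $\nu$, even when $\nu<n$.

\vskip 2mm\noindent\emph{Proof of (a).}
Write $Y_{kl}=\rho_k\rho_lX_{kl}$. The measure in (\ref{gram}) is the product of
$\Omega_\nu^n\prod\rho_k^{\nu-1}d\rho_k$ and a measure $\langle\cdot\rangle_\nu$
on the compact set of positive semidefinite $X$ with unit diagonal. Choose
$j\in C_c^\infty(0,\infty)$ with $\int j(\rho)d\rho/\rho=1$. Then
\[
\langle\varphi\rangle_\nu=\Omega_\nu^{-n}\,
m_\nu\Bigl(\varphi(X)\prod_kj(\rho_k)\rho_k^{-\nu}\Bigr).
\]
For smooth $\varphi$ the test function is smooth, and its support meets
$\{Y\ge0\}$ in a compact set. Since $\Omega_\nu\neq0$ for $\re\nu>0$, the theorem
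gives (a).

\vskip 2mm\noindent\emph{Proof of (\ref{sectors}).}
Fix a smooth $\theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and
equals $1$ on $[\frac12,\infty)$. For a spanning tree $\tau$ and a pair
$e\notin\tau$, let $\tau(e)$ be the path in $\tau$ between the members of $e$.
Define
\[
\psi_\tau=\prod_{e\notin\tau}\ \prod_{f\in\tau(e)}\theta(r_e^2/r_f^2),\qquad
\chi_\tau=\frac{\psi_\tau}{\sum_{\tau'}\psi_{\tau'}} .
\]
A spanning tree has minimal total length exactly when $r_e\ge r_f$ for all such
$e$ and $f$. Such a tree has $\psi_\tau=1$, so the denominator is at least $1$.
Now insert $\sum_\tau\chi_\tau=1$ in the integral, and split each term according
to the order of the edge lengths of $\tau$. Passing from $\rho$ to $t$ gives
(\ref{sectors}), with $\chi=\chi_\tau$. The same steps apply to ordinary
integrals in three dimensions.

\vskip 2mm\noindent\emph{Proof of (b).}
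The separation vector of a pair $e$ is $\pm y_{k(e)}$ plus a signed sum of some
earlier $y_l$. Hence $r_e^2=\rho_{k(e)}^2a_e$, where $a_e$ is a polynomial in
$(t_1,\dots,t_{n-1},X)$ that equals $1$ at $t=0$. For $e\in\tau$ we have $a_e=1$.
For $e\notin\tau$, $\theta(a_e)$ is a factor of $\psi_\tau$. So $\chi$ vanishes
wherever some $a_e<\frac14$.

Where all the $a_e$ are positive, each factor of each $\psi_{\tau'}$ is
$\theta(v)$ or $\theta(1/v)$. Here $v$ is a squared monomial in $t$ times a ratio
$a_e/a_f$. Both functions are smooth for $v\ge0$, so $\chi$ is smooth, and so is
$r_e/\rho_{k(e)}=\sqrt{a_e}$. Next, $\eta^2$ is a polynomial, and it is bounded
below because $R^2$ is positive definite. Finally,
$w=\sum_eg_e\,t_1\cdots t_{k(e)-1}\,a_e^{-1/2}$ is at least the coupling of
edge~1.

\vskip 2mm\noindent\emph{Proof of (c).}
Let $t_1,\dots,t_{n-1}$ be small. Uniformly in $X$, the ratio $r_e/r_f$ is large
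if $k(e)>k(f)$, close to $1$ if $k(e)=k(f)$, and small if $k(e)<k(f)$. Thus
$\psi_{\tau'}=1$ if $\tau'$ is a minimal spanning tree for the weights $k(e)$,
and $\psi_{\tau'}=0$ otherwise. By Kruskal's algorithm, the minimal trees are
those with one pair from each level. Hence $\chi=1/\prod_k|A_k||B_k|$. The number
of sectors with the given history is also $\prod_k|A_k||B_k|$, which proves (c).

\section{Appendix: the leading coefficient in a finite container}

Take $\nu=3$ and $q\ge1$. Let $\zeta\ge0$ be a smooth core function, equal to $0$
near $r=0$ and to $1$ for large $r$. Let $\xi\ge0$ be smooth, of compact support
and equal to $1$ near $0$. Let $F(W)$ be the momentum integral of the weight. The
confined partition function
\[
\Z(L)=\int F(W)\prod_{i<j}\zeta(r_{ij})\ \xi(R/L)\,d^{3n}x
\]
is a convergent integral. From (\ref{mom}) and (\ref{Zconf}),
$F^{(3n)}(0)=(2\pi\beta_q)^{d_0}\mu^{3/2}\phi_q$.

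The Mellin transform $\tilde\xi(z)=\int_0^\infty\xi(v)v^{z-1}dv$ decreases rapidly
in vertical strips. Its only pole is at $z=0$, with residue $1$. By Mellin
inversion and (\ref{sectors}),
\begin{gather*}
\Z(L)=\frac1{2\pi i}\int_{\re z=3n+1}\tilde\xi(z)L^zJ(z)\,dz,\\
J(z)=(4\pi)^n\sum_{\rm sectors}\int
\Bigl\langle\chi F(W)\eta^{-z}\prod_e\zeta(r_e)\Bigr\rangle_3
\prod_{k=0}^{n-1}t_k^{z-3(n-k)-1}dt_k .
\end{gather*}
By (b), the bracket is smooth in all the $t_k\ge0$. It vanishes for large $t_0$,
and $\prod\zeta=1$ near $t=0$. Integration by parts shows that $J$ is meromorphic
and grows at most polynomially in vertical strips. Its poles lie at integers
$z\le3n$. By (\ref{key}), $J(z)=n!\,\Lambda z^{-n}+O(z^{1-n})$ near $z=0$. Moving
the contour to $\re z=-\frac12$, we obtain
\begin{equation}
\Z(L)=\sum_{j=1}^{3n}L^jp_j(\ln L)+\Lambda\,(\ln L)^{N-1}+O\bigl((\ln L)^{N-2}\bigr)
\qquad(L\to\infty),
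\end{equation}
where the $p_j$ are polynomials. These polynomials may depend on $\zeta$, $\xi$
and $R$. The coefficient $\Lambda$, given by (\ref{Lambda}), depends on none of
them.

\begin{thebibliography}{99}

\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).

\bibitem{bg} C. G. Bollini and J. J. Giambiagi, Phys. Lett. B {\bf 40}, 566
(1972); Nuovo Cim. B {\bf 12}, 20 (1972).

\bibitem{pr} A. Plastino and M. C. Rocca, J. Phys. Commun. {\bf 2}, 115029
(2018), arXiv:1708.04506.

\bibitem{poles} A. Plastino and M. C. Rocca, \emph{Analysis of Tsallis' classical
partition function's poles}, arXiv:1702.04806.

\bibitem{zrpf} J. D. Zamora, M. C. Rocca, A. Plastino and G. L. Ferri,
\emph{Dimensionally regularized Tsallis' statistical mechanics and two-body
Newton's gravitation}, arXiv:1803.08125.

\bibitem{zbg} D. J. Zamora, M. C. Rocca, A. Plastino and G. L. Ferri,
\emph{Dimensionally regularized Boltzmann-Gibbs statistical mechanics and
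two-body Newton's gravitation}, arXiv:1804.06229.

\bibitem{review} F. Pennini, A. Plastino, M. C. Rocca and G. L. Ferri,
\emph{A review of the classical canonical ensemble treatment of Newton's
gravitation}, Entropy {\bf 21}, 677 (2019).

\bibitem{hameeda} M. Hameeda, B. Pourhassan, M. C. Rocca and M. Faizal,
\emph{Finite Tsallis gravitational partition function for a system of galaxies},
arXiv:2103.13824.

\bibitem{kol} Y. Dandekar, B. Kol, L. Lederer and S. Mazumdar,
\emph{Regularized phase-space volume for the three-body problem},
arXiv:2205.04294.

\bibitem{ortner} J. Ortner, Phys. Rev. E {\bf 59}, 6312 (1999),
arXiv:physics/9906020.

\bibitem{by} L. S. Brown and L. G. Yaffe, \emph{Effective field theory for highly
ionized plasmas}, Phys. Rep. {\bf 340}, 1 (2001), arXiv:physics/9911055.

\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 2}, 301 (1966).

\bibitem{speer} E. R. Speer, J. Math. Phys. {\bf 9}, 1404 (1968).

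\bibitem{etingof} P. Etingof, \emph{Note on dimensional regularization}, in
\emph{Quantum Fields and Strings: A Course for Mathematicians}, Vol.~1
(AMS, 1999).

\bibitem{gs} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions},
Vol.~1 (Academic Press, 1964), Ch.~I, Sec.~3.

\bibitem{lb} D. Lynden-Bell and R. M. Lynden-Bell, Mon. Not. R. Astron. Soc.
{\bf 181}, 405 (1977).

\bibitem{fk} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}
(Oxford University Press, 1994).

\end{thebibliography}
\end{document}
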